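# ASYMPTOTIC THEORY FOR THE GAMMA DEGRADATION MODEL WITH RANDOM INSPECTION TIMES

Claude

*Autonomous unpublished manuscript*

The gamma process with an unspecified shape function is a standard model for degradation data. The available limit theory concerns a pseudo-likelihood estimator, whose error is of order $n^{-1/3}$. The full nonparametric maximum likelihood estimator does better in simulations, but its rate and limit law have remained unknown. We show that, when inspection times are random and may fall close together, its error is $O_P(n^{-1/2+\varepsilon})$ uniformly on compact interior intervals. After multiplication by $(n/\log n)^{1/2}$, the error is asymptotically normal outside a set of times of vanishing Lebesgue measure. The variance is explicit and can be estimated consistently. A minimax lower bound shows that this rate cannot be improved.

**1. Introduction.** The gamma process [1, 7] describes the wear $X(t)$ accumulated by a unit up to time $t$. It starts at zero, has independent increments, and satisfies

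$$X(t)-X(s)\sim \mathrm{Gamma}\big(\Lambda_0(t)-\Lambda_0(s),\ \theta_0\big), \tag{1.1}$$

where $\theta_0>0$ is a rate parameter and $\Lambda_0$ is an increasing shape function with $\Lambda_0(0)=0$. In the semiparametric version of the model, $\Lambda_0$ has no prescribed form. It must be recovered from $n$ units, each inspected only a few times.

Wang [8, 9] maximized a pseudo-likelihood that ignores the dependence between readings on one unit, and obtained cube-root asymptotics. Ye, Xie, Tang and Chen [11] computed the full nonparametric maximum likelihood (NPML) estimator. They found by simulation that it is more efficient, and used the bootstrap for inference. To our knowledge, neither a limit distribution nor a rate beyond the cube root has been obtained for it.

Related problems suggest that full likelihood should gain little. Cube-root rates are the rule for panel counts [10]. For interval censoring, the gain from close inspections conjectured in [3] is only logarithmic.

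We show that the gamma model is different. A gamma variable with small shape $\ell$ carries information of order $\ell^{-2}$ about that shape. Close inspections therefore give an information operator that behaves like the square root of the Laplacian, whose Green function is logarithmic. The unsmoothed NPML estimator exploits this and attains the rate $(\log n/n)^{1/2}$. Our normal limit holds in measure with respect to time; we do not prove it at each fixed time. The rate $n^{-1/2+\varepsilon}$ is proved at all interior times.

As in Murphy [4], we linearize the score equations and invert the information operator. Here the usual Donsker argument is unavailable, because the error of linearization is as large as $n^{-1/2}$. We bound this error in $L^1$ through the optimality conditions, and then use the weak type inequality for the Hilbert transform.

Section 2 gives the model and conditions, and Section 3 characterizes the estimator. Section 4 contains the limit theorems and the lower bound. Technical proofs are collected in the Appendix.

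**2. The statistical model and its likelihood.** A unit is inspected at times $T_1<\dots<T_K$ in $[a,b]$, where $0<a<b$. Put $T_0=0$. Each $e=(S,T]=(T_{j-1},T_j]$ is called an *inspection interval*, and it is *initial* if $j=1$. For a function $v$, write $\Delta_ev=v(T)-v(S)$. We observe the intervals and the increments $Y_e=\Delta_eX$. Sums over $e$ run over all intervals of all $n$ units, and $\mu$ is the mean measure of the intervals of one unit.

The following conditions are in force throughout.

C1. The units are i.i.d., the inspection schedule is independent of $X$, and $1\le K\le K_0$ for a constant $K_0$.

C2. $\Lambda_0(a)>0$, and $\Lambda_0$ is of class $C^3$ on $[a,b]$ with derivative $\lambda_0>0$.

C3. $T_1$ has a density $g_0$ on $[a,b]$. The noninitial part of $\mu$ has a density $g$ on $\{a\le s\le t\le b\}$. Both are of class $C^2$ on these closed sets.

C4. $g(t,t)>0$ for $a\le t\le b$.

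Condition C2 says nothing about $\Lambda_0$ near zero, so all power laws are allowed.

Condition C4 says that inspections can be arbitrarily close. Suppose that, given $K$, the times are an ordered sample from a smooth positive density $f$. Then $g(t,t)=E[K(K-1)]f(t)^2$, and C4 holds as soon as $P(K\ge2)>0$.

Up to a term free of the parameters, the loglikelihood is

$$L_n(\Lambda,\theta)=\sum_e\{\Delta_e\Lambda\,\log(\theta Y_e)-\log\Gamma(\Delta_e\Lambda)-\theta Y_e\}. \tag{2.1}$$

The asymptotic variance will be

$$\sigma^2(t)=\frac{\lambda_0(t)^2}{2\pi^2g(t,t)}. \tag{2.2}$$

The problem is equivariant under changes of scale and increasing changes of time. In the proofs, except that of Theorem 4, we therefore take $\theta_0=1$ and $\Lambda_0(t)=t$ on $[0,b]$. This preserves C1–C4. With $\gamma(t)=g(t,t)$, we then have $\sigma^2=1/(2\pi^2\gamma)$.

Let $\psi=\Gamma'/\Gamma$. We use $\psi(x)=\psi(1+x)-1/x$, the bound $\psi'(x)\ge x^{-2}$, and

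$$\frac1{2x}\le\log x-\psi(x)\le\frac1x,\qquad \frac1{2x^2}\le\psi'(x)-\frac1x\le\frac1{x^2},\qquad |\psi''(x)|\le\frac{2+x}{x^3}. \tag{2.3}$$

Put $\ell_e=\Delta_e\Lambda_0$ and $\xi_e=\log(\theta_0Y_e)-\psi(\ell_e)$. Given the schedules, the $\xi_e$ are independent and centered, with variances $\psi'(\ell_e)$. Their moment generating functions at $\pm\ell_e/2$ are bounded. Hence, conditionally,

$$E|\xi_e|^k\le k!\,(C/\ell_e)^k,\qquad k\ge1. \tag{2.4}$$

**3. Nonparametric maximum likelihood estimation.** We maximize (2.1) over all $\theta>0$ and all nondecreasing $\Lambda$ with $\Lambda(0)=0$. Only the values at inspection times matter, so we take $\Lambda$ to be a right-continuous step function that jumps only at these times. Both propositions below are proved in the Appendix.

PROPOSITION 1. *With probability tending to one, there is a unique maximizer $(\hat\Lambda,\hat\theta)$, and $x_e:=\Delta_e\hat\Lambda>0$ for all $e$.*

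We work on this event from now on. The next characterization is of the type used in [3, 10].

PROPOSITION 2. *Let $s_e=\log(\hat\theta Y_e)-\psi(x_e)$ and $F(t)=\sum_{e\ni t}s_e$. Then*

$$\hat\theta=\frac{\sum_ex_e}{\sum_eY_e},\qquad F\le0\ \text{ on }(0,b],\qquad F=0\ \text{ at every jump of }\hat\Lambda .$$

**4. Large sample properties.** Throughout, $\mathcal T$ is a nondegenerate compact subinterval of $(a,b)$. Put

$$u=\hat\Lambda-\Lambda_0,\quad M=\hat\Lambda(b),\quad h=n^{-1/2},\quad L=\log\log n,\quad \varepsilon_n=hL^3 .$$

The total variation of $u$ is at most $M+b$. Call $e$ *short* if $\ell_e\le h$, and *long* otherwise. With $q_e=\Delta_eu/\ell_e>-1$, define $D_e=q_e^2/(1+q_e)$. Solving a quadratic inequality gives

$$\max\{|q_e|,\ |q_e|/(1+q_e)\}\le D_e^{1/2}+D_e . \tag{4.1}$$

Two processes describe the randomness of the increments and of the schedules:

$$J(r)=\sum_{\text{long }e\ni r}\xi_e,\qquad Z(r)(t)=\sum_{\text{long }e\ni r,t}\psi'(\ell_e)-E\sum_{\text{long }e\ni r,t}\psi'(\ell_e).$$

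We regard $Z(r)$ as an element of $L^1(0,b)$.

Divide $(a,b]$ into $p=\lfloor\sqrt n/\log^{12}n\rfloor$ blocks $I_c=(z_{c-1},z_c]$ of equal length $H$. Lemma A.1 in the Appendix bounds $J$, $Z$ and their oscillations on these blocks.

4.1. *Consistency.*

THEOREM 1. *We have $M=O_P(1)$, and $\hat\theta-\theta_0$ and $\sup_{\mathcal T}|u|$ tend to zero in probability. Moreover,*

$$\|F\|_1+\sum_{\rm short}\ell_e/x_e+\sum_{\rm long}D_e+\Big\|\int Z(r)\,du(r)\Big\|_1=O_P(n\varepsilon_n). \tag{4.2}$$

PROOF. *Step 1: a basic inequality.* By Proposition 2,

$$\|F\|_1=\int F\,du=\sum_es_e\Delta_eu .$$

With $\zeta(x)=\psi(x)-\log x$, write

$$s_e=\{\log(Y_e/\ell_e)-\zeta(x_e)\}-\log\frac{x_e}{\hat\theta\ell_e}.$$

Two applications of the log-sum inequality, and the formula for $\hat\theta$, give

$$\sum_e\Delta_eu\,\log\frac{x_e}{\hat\theta\ell_e}\ \ge\ \Big(\sum_e\Delta_eu\Big)\log\frac{\sum_eY_e}{\sum_e\ell_e}\ \ge\ -O_P(\sqrt n)(1+M).$$

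The term in braces equals $\xi_e-\zeta(x_e)+\zeta(\ell_e)$. By (2.3), its product with $\Delta_eu$ is at most $\xi_e\Delta_eu-D_e/2$. We use this for long intervals. For short intervals we bound the same product by

$$MY_e/\ell_e+\ell_e|\log(Y_e/\ell_e)|+1-\ell_e/(2x_e).$$

The variables $Y_e/\ell_e$ and $\ell_e|\log(Y_e/\ell_e)|$ have bounded conditional means, and the expected number of short intervals is $O(\sqrt n)$. Thus

$$\|F\|_1+\tfrac12\sum_{\rm short}\ell_e/x_e+\tfrac12\sum_{\rm long}D_e\le\int J\,du+O_P(\sqrt n)(1+M). \tag{4.3}$$

Lemma A.1 now gives the preliminary bound

$$D:=\sum_{\rm long}D_e=O_P(\sqrt n\log^2n)(1+M).$$

*Step 2: block averages.* Let $\bar u_c$ be the average of $u$ on $I_c$, and put $\mathcal V=\sum_c|\bar u_{c+1}-\bar u_c|$. Let $k_c$ be the hat function at $z_c$ for the grid $(z_c)$, continued as a constant on $(0,a]$. Then $\int k_c\,du=\bar u_{c+1}-\bar u_c$ for $0<c<p$.

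Let $N_c(r)$ count the long intervals that contain $r$, start in $I_c$ and end in $I_{c+1}$. Its mean is $n\gamma(z_c)H^2\{k_c(r)+O(H+h^2/H^2)\}$. It is monotone on each side of $z_c$. Inequality (A.1) of the Appendix, applied on a grid, therefore gives

$$\max_c\sup_r\Big|\frac{N_c(r)}{n\gamma(z_c)H^2}-k_c(r)\Big|=O_P(\log^{-11}n).$$

The integral $\int N_c\,du$ is the sum of $\Delta_eu$ over the long intervals from $I_c$ to $I_{c+1}$. Over all $c$ there are $O_P(nH)$ such intervals, each of length at most $2H$. By (4.1) and Cauchy–Schwarz,

$$\mathcal V\le O_P(1)\Big\{\Big(\frac D{nH}\Big)^{1/2}+\frac D{nH}+\frac{1+M}{\log^{11}n}\Big\}=O_P(\log^{-5}n)(1+M). \tag{4.4}$$

*Step 3: $M$ is bounded.* By (4.1), the average of $|u(T)|$ over the initial intervals is $o_P(1)(1+M)$. Almost all of these intervals end after $z_1$, so $\bar u_1\le b+o_P(1)(1+M)$. From (4.4), and then from the formula for $\hat\theta$,

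$$\hat\Lambda(b-H)+\hat\theta\le O_P(1)+o_P(1)M. \tag{4.5}$$

Consider the intervals with $T>b-H$. Call them *near* if $S>b-H$, and *far* otherwise. Let $\bar Y$ be the maximum over $k$ of the average of $Y_e$ over the $k$ far intervals with largest $T$. Given the schedules, these $Y_e$ are independent and stochastically smaller than a Gamma$(b,1)$ variable. So $\bar Y=O_P(1)$.

Put $y_0=\hat\Lambda(b-H)+1+\hat\theta\exp(\bar Y+1)$. For $y\ge y_0$, let $v_y=(\hat\Lambda-y)_+$. Proposition 2 gives $\sum_es_e\Delta_ev_y=0$.

For a far interval with $v_y(T)>0$, the bound $\psi(x)\ge\log(x-1)$ gives $s_e\le Y_e-\bar Y-1$. Summation by parts gives $\sum_{\rm far}Y_ev_y(T)\le\bar Y\sum_{\rm far}v_y(T)$. For a near interval, $x_e(s_e)_+\le1+\hat\theta Y_e$ by (2.3). Consequently,

$$\sum_{\rm far}v_y(T)\le\sum_{\rm near}(1+\hat\theta Y_e)\,1\{v_y(T)>0\}\le(1+\hat\theta)\,O_P(nH^2). \tag{4.6}$$

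With probability tending to one, no near interval ends after $t^*=b-n^{-2/3}$, while at least $n^{1/4}$ far intervals do. Taking $y=y_0$ in (4.6) then gives $\hat\Lambda(t^*)\le y_1:=y_0+1+\hat\theta$. For $y=y_1$, the middle sum in (4.6) vanishes, so $M\le y_1$. By (4.5), $M=O_P(1)$.

*Step 4: the sharper bound.* Let $\mathcal X$ be $J$ or $Z$, and let $\tilde{\mathcal X}=\sum_c\mathcal X(z_c)k_c$. Lemma A.1 and (4.4) give

$$\Big\|\int\tilde{\mathcal X}\,du\Big\|\le\|\mathcal X(a)\|(M+b)+\mathcal V\sup_r\|\mathcal X(r)\|=O_P(\sqrt n).$$

The remaining part $\int(\mathcal X-\tilde{\mathcal X})\,du$ has norm at most $\sum_cW_c\,|du|(I_c)$, where $W_c$ is the oscillation of $\mathcal X$ on the closure of $I_c$.

Call a block *bad* if $W_c>C\sqrt nL^3$. For large $C$, each block is bad with probability at most $2\log^{-5}n$. The other blocks contribute $O_P(\sqrt nL^3)$. With probability tending to one, $I_1$ and $I_p$ are not bad. For $1<c<p$, monotonicity of $\hat\Lambda$ gives

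$$|du|(I_c)\le3H+|\bar u_{c+1}-\bar u_{c-1}| .$$

The bad blocks thus have total $|du|$-mass $O_P(\log^{-5}n)$, and they contribute $o_P(\sqrt n)$. Hence $\|\int\mathcal X\,du\|=O_P(n\varepsilon_n)$. With (4.3), this proves (4.2).

By (4.1) and (4.2), $\sum_e|\Delta_eu|=o_P(n)$, so $\hat\theta\to1$. Finally, $|u-\bar u_1|\le2H+\mathcal V$ on $I_2\cup\dots\cup I_{p-1}$. The average of $|u(T)|$ over initial intervals tends to zero, so $\bar u_1\to0$. □

From now on, constants may depend on an upper bound for $M$.

4.2. *Asymptotic normality.* Let $\Phi$ be the standard normal distribution function, and put

$$G_n(t)=\Big(\frac n{\log n}\Big)^{1/2}\,\frac{\hat\Lambda(t)-\Lambda_0(t)}{\sigma(t)} .$$

THEOREM 2. *Under* C1–C4,

$$\int_{\mathcal T}\sup_x\big|P\{G_n(t)\le x\}-\Phi(x)\big|\,dt\to0, \tag{4.7}$$

$$\sup_x\Big|\frac1{|\mathcal T|}\int_{\mathcal T}1\{G_n(t)\le x\}\,dt-\Phi(x)\Big|\to0\quad\text{in probability}. \tag{4.8}$$

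*In addition, $\hat\theta-\theta_0=O_P(\varepsilon_n)$ and $\int_{\mathcal T}|\hat\Lambda-\Lambda_0|=O_P(\varepsilon_n\log n)$.*

PROOF. Let $v$ have bounded variation and let $\varphi$ be Lipschitz, both vanishing at zero. Define the information operator and its bilinear form by

$$\mathcal Av(t)=\int_{e\ni t}\psi'(\ell_e)\Delta_ev\,d\mu,\qquad \langle v,\varphi\rangle=\int\psi'(\ell_e)\Delta_ev\,\Delta_e\varphi\,d\mu=\int_0^b\mathcal Av\,\varphi' .$$

These integrals converge, because $\int|v(s+l)-v(s)|\,ds=O(l)$. Let $\mathcal A_h$ be $\mathcal A$ restricted to long intervals. Let $N(t)$ be the number of long intervals containing $t$.

We first linearize the optimality conditions.

LEMMA 1. *We have $n\mathcal Au=J+R$, where $R=N\log\hat\theta+R_0$ and $\|R_0\|_1=O_P(n\varepsilon_n)$.*

PROOF. Put $\rho_e=\psi(x_e)-\psi(\ell_e)-\psi'(\ell_e)\Delta_eu$. The definition of $F$ gives the identity with

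$$R_0(t)=-F(t)+\sum_{\text{short }e\ni t}s_e-\sum_{\text{long }e\ni t}\rho_e-\int Z(r)(t)\,du(r)+n(\mathcal A-\mathcal A_h)u(t). \tag{4.9}$$

The first and fourth terms are bounded in (4.2). For the second term, use

$$\ell_e|s_e|\le\ell_e/x_e+\ell_e|\log(\hat\theta Y_e)|+C .$$

For the third, (2.3) lets us compare $\rho_e$ with the Taylor remainder of $-1/x$, which gives $\ell_e|\rho_e|\le CD_e$. The last term has $L^1$ norm at most $Cnh(M+b)$. □

Next we control smooth averages of $u$. Let $\|f\|_{3/4}$ be the Hölder norm of order $3/4$ on $[a,b]$, including the supremum norm.

LEMMA 2. *We have $\hat\theta-1=O_P(\varepsilon_n)$, $\|R\|_1=O_P(n\varepsilon_n)$, and*

$$\sup_{\|f\|_{3/4}\le1}\Big|\int_a^bfu\Big|=O_P(\varepsilon_n).$$

PROOF. For Lipschitz $f$, Lemma A.2 provides a Lipschitz $\varphi_f$ with $\langle v,\varphi_f\rangle=\int_a^b fv$ for all $v$. Hence

$$n\int_a^bfu=\int(J+R)\varphi_f',\qquad E\Big(\int J\varphi_f'\Big)^2\le n\langle\varphi_f,\varphi_f\rangle\le Cn\|f\|_2^2. \tag{4.10}$$

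Let $f_*$ be the density of the last inspection time. It is Lipschitz by C3, and $\int f_*v=\int\Delta_ev\,d\mu$. Put

$$\kappa_*=\langle\varphi_{f_*},\varphi_{f_*}\rangle=\int\Delta_e\varphi_{f_*}\,d\mu,\qquad m_0=\int\ell_e\,d\mu .$$

By Cauchy–Schwarz and (2.3), $\kappa_*\le\int d\mu/\psi'(\ell_e)<m_0$.

The function $N(t)$ is within $O_P(\sqrt n)$ of $n\mu\{e\ni t\}$ in $L^1$. So (4.10) gives $\int f_*u=\kappa_*\log\hat\theta+O_P(\varepsilon_n)$. On the other hand, the formula for $\hat\theta$ and the Kolmogorov bound for the last inspection times give $m_0(\hat\theta-1)=\int f_*u+O_P(h)$. Since $\hat\theta\to1$ and $\kappa_*<m_0$, the first two assertions follow.

Now expand $f$, with $\|f\|_{3/4}\le1$, in its Faber–Schauder series $\sum_jf_j$. Each $f_j$ combines $O(2^j)$ fixed tent functions of height one and width of order $2^{-j}$, with coefficients $O(2^{-3j/4})$. Thus $\|f_j\|_\infty\le C2^{-3j/4}$ and $\|f_j'\|_\infty\le C2^{j/4}$.

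Lemma A.2 with $\delta=2^{-j/2}$ gives $\|\varphi_{f_j}'\|_\infty\le C2^{-j/4}$. Applying the second part of (4.10) to each tent function gives

$$E\sup_f\Big|\int J\varphi_{f_j}'\Big|\le C\sqrt n\,2^j2^{-3j/4}2^{-j/2}=C\sqrt n\,2^{-j/4}.$$

Summing (4.10) over $j$ completes the proof. □

We now invert $\mathcal A$ in the interior. Let

$$\mathcal Hf(t)=\mathrm{p.v.}\int\frac{f(r)}{r-t}\,dr .$$

We recall from [5] that $\|\mathcal Hf\|_2=\pi\|f\|_2$, that $\mathcal H^2=-\pi^2$ on $L^2$, and that $|\{|\mathcal Hf|>y\}|\le C\|f\|_1/y$. Integrate the distribution function of $|\mathcal Hf|$ separately over $(0,1/n)$, $(1/n,n)$ and $(n,\infty)$. This gives, for $I\subset[a,b]$,

$$\int_I|\mathcal Hf|\le C\{\|f\|_1\log n+(1+\|f\|_2^2)/n\}. \tag{4.11}$$

Fix a smooth function $\chi$, compactly supported in $(a,b)$ and equal to one on $\mathcal T$.

LEMMA 3. *For almost every $t\in\mathbb R$,*

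$$\mathcal H(\chi u)(t)=\frac{\chi(t)}{\gamma(t)}\mathcal Au(t)+\int_a^b\kappa(t,r)u(r)\,dr, \tag{4.12}$$

*where the kernel $\kappa$ is deterministic. For $t\in[a,b]$ and $r\ne t$,*

$$|\kappa(t,r)|\le C(1+|\log|t-r||),\qquad|\partial_r\kappa(t,r)|\le C/|t-r| .$$

*For $t$ outside the support of $\chi$, $\kappa(t,r)=\chi(r)/(r-t)$.*

PROOF. Let $t\in\operatorname{supp}\chi$ be a continuity point of $u$. The initial intervals contribute $\int_t^bg_0\psi'u$ to $\mathcal Au(t)$. For $s<t<r$, write

$$g(s,r)\psi'(r-s)=\gamma(t)(r-s)^{-2}+k(t;s,r).$$

Then $|k|\le C/(r-s)$, and the derivatives of $k$ in $s$ and $r$ are $O((r-s)^{-2})$. Integrating out one variable shows that $k$ contributes a kernel with the stated bounds.

For the leading term, add and subtract $u(t)$ to obtain

$$\int_a^t\!\!\int_t^b\frac{u(r)-u(s)}{(r-s)^2}\,dr\,ds=\mathrm{p.v.}\!\int_a^b\frac{u(r)}{r-t}\,dr-\int_t^b\frac{u(r)}{r-a}\,dr+\int_a^t\frac{u(r)}{b-r}\,dr .$$

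It remains to note that $\{\chi(r)-\chi(t)\}/(r-t)$ is smooth. □

If $|f|\le1$, the function $r\mapsto\int_a^bf(t)\kappa(t,r)\,dt$ has modulus of continuity $O(\delta\log(1/\delta))$. By duality and Lemma 2, the last term of (4.12) is therefore $O_P(\varepsilon_n)$ in $L^1(a,b)$. Outside $[a,b]$ it is $O_P(\varepsilon_n)/(1+|t|)$. Thus

$$\mathcal H(\chi u)=\frac{\chi J}{n\gamma}+E_1+E_2,\qquad\|E_1\|_1+\|E_2\|_2=O_P(\varepsilon_n),$$

where $E_1$ and $E_2$ are the parts of the error on and off $[a,b]$. Also $\|E_1\|_2=O_P(1)$.

Apply $-\pi^{-2}\mathcal H$ to this identity. For $t\in\mathcal T$, the first term becomes

$$\frac1{\pi^2n}\sum_{\rm long}\xi_e\ \mathrm{p.v.}\!\int_e\frac{\chi(r)}{\gamma(r)}\frac{dr}{t-r}.$$

Replacing $(\chi/\gamma)(r)$ by $1/\gamma(t)$ changes each integral by $O(\ell_e)$. It therefore changes the whole expression by a centered variable of variance $O(1/n)$, uniformly in $t$. We obtain $u=U_n+r_n$ on $\mathcal T$, where

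$$U_n(t)=\frac1{\pi^2\gamma(t)n}\sum_{\rm long}\xi_ew_t(e),\qquad w_t(e)=\log\Big|\frac{t-S}{t-T}\Big|,$$

and

$$\sup_{y>0}\ y\,\big|\{t\in\mathcal T:|r_n(t)|>y\}\big|=O_P(\varepsilon_n). \tag{4.13}$$

By (4.11), we also have $\int_{\mathcal T}|r_n|=O_P(\varepsilon_n\log n)$.

It remains to study $U_n$. For intervals $(s,s+l]$, the $L^2$ identity for $\mathcal H$ gives $\int_{\mathbb R}w_t^2\,ds=\pi^2l$, and scaling gives $\int_{\mathbb R}|w_t|^3ds=Cl$. Moreover,

$$g(s,s+l)\psi'(l)=\gamma(t)l^{-2}+O\{(|s-t|+l)l^{-2}\},$$

and $|w_t|\le Cl/|s-t|$ when $|s-t|>2l$. It follows that, uniformly on $\mathcal T$,

$$\int_{\rm long}\psi'(\ell_e)w_t^2\,d\mu=\pi^2\gamma(t)\log(1/h)+O(1).$$

Hence $n\operatorname{var}U_n(t)=\sigma^2(t)\log n+O(1)$. With the bound on $r_n$, this gives the stated $L^1$ rate.

By (2.4), $E\sum_{\rm long}|\xi_ew_t(e)|^3=O(n/h)$. The Lyapunov ratio for the $n$ independent units is therefore $O(\log^{-3/2}n)$, and standardized $U_n(t)$ is asymptotically normal, uniformly on $\mathcal T$. Since $\varepsilon_n=o\{(\log n/n)^{1/2}\}$, (4.13) and Fubini's theorem give (4.7).

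Finally, fix $t\ne t'$. Over the intervals whose left endpoint is nearer to $t$ than to $t'$, the integral $\int\psi'(\ell_e)w_{t'}^2\,d\mu$ is finite. The same holds with $t$ and $t'$ interchanged. By Cauchy–Schwarz, the correlation of $U_n(t)$ and $U_n(t')$ is $O(\log^{-1/2}n)$. Lyapunov's theorem then shows that the standardized pair has independent normal limits.

A second moment calculation gives (4.8) for standardized $U_n$, and (4.13) transfers it to $G_n$. The calculation allows any bounded weight in $t$, so it is unaffected by our change of time. □

4.3. *Uniform rate of convergence.* The exceptional times in Theorem 2 cannot have errors of a larger polynomial order.

THEOREM 3. *Under* C1–C4, *for every $\varepsilon>0$,*

$$\sup_{t\in\mathcal T}|\hat\Lambda(t)-\Lambda_0(t)|=O_P(n^{-1/2+\varepsilon}).$$

PROOF. Write $U\preceq c_n$ if $U=O_P(n^\varepsilon c_n)$ for every $\varepsilon>0$, uniformly in any free variables.

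Since $u(t)+t$ is nondecreasing, $|u(t)|=y$ forces $|u|\ge y/2$ on an adjacent interval of length $y/2$. The $L^1$ bound of Theorem 2 therefore gives $|u|\preceq n^{-1/4}$ on compact subintervals of $(a,b)$.

Fix $0<\delta<1/8$, let $h\le A\le m\le n^{-1/4}$, and put $w=n^\delta m$. Suppose that, on every compact subinterval,

$$|u(t)|\preceq m,\qquad w^{-1}\int_{t-w}^{t+w}|u|\preceq A. \tag{4.14}$$

We shall show that $A$ can be replaced by $B=\max(h,mA/w)=\max(h,n^{-\delta}A)$.

This suffices. Starting from $A=m$, finitely many repetitions give $A=h$. The monotonicity argument above then gives $u^2\preceq wh$, so $m$ can be replaced by $(n^\delta mh)^{1/2}$. This recursion converges to $n^\delta h$, and $\delta$ is arbitrary.

*Step 1: counting.* Take compact intervals $\mathcal T\subset\mathcal T_1\subset\mathcal T_2\subset(a,b)$, each inside the interior of the next. Let $l\ge h$. By (A.1), every cell of length $h$ contains $\preceq nhl$ endpoints of inspection intervals of length at most $l$. Monotonicity gives $|u(t)|\le h+h^{-1}\int_{t-h}^{t+h}|u|$. So, for intervals $I\subset\mathcal T_2$ with $|I|\ge w$,

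$$\sum_{\ell_e\le l}\{|u(S)|1_I(S)+|u(T)|1_I(T)\}\preceq nl|I|A. \tag{4.15}$$

By (2.4) and the exponential tail of $Y_e$, we also have $Y_e+\ell_e|\log Y_e|\preceq1$.

*Step 2: a local form of (4.2).* For $t_0\in\mathcal T$, put $\eta(t)=e^{-|t-t_0|/w}$. With probability tending to one, all $\ell_e\ge n^{-2}$. By (4.2), all the quantities below are then bounded by powers of $n$. Terms containing a value of $\eta$ outside $\mathcal T_1$ are thus exponentially small, and we omit them.

Since $|u|/w\preceq n^{-\delta}$, Proposition 2 gives

$$\sum_es_e\Delta_e(\eta u)=\int\eta|F|+\int Fu\eta'\ge\tfrac12\int\eta|F|. \tag{4.16}$$

When $\ell_e\le w$, we write $\Delta_e(\eta u)=\eta(S)\Delta_eu+u(T)\Delta_e\eta$, where $|\Delta_e\eta|\le2\eta(S)\ell_e/w$.

For short intervals, use $s_e=1/x_e+\log(\hat\theta Y_e)-\psi(1+x_e)$. It gives

$$s_e\Delta_e(\eta u)\le\eta(S)\{-\ell_e/(2x_e)+C_n\},\qquad C_n\preceq1 .$$

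Here $\sum_{\rm short}\eta(S)\preceq nhw$.

For long intervals, write $s_e=\xi_e+\log\hat\theta-d_e$, with $d_e=\psi(x_e)-\psi(\ell_e)$. The first two terms contribute $\int(J+N\log\hat\theta)\,d(\eta u)$. This is $\preceq\sqrt n\,w$, because the total variation of $\eta u$ is $\preceq w$. By (2.3) and (4.1),

$$d_e\Delta_eu\ge D_e,\qquad\ell_e|d_e|\le C(D_e^{1/2}+D_e).$$

There are three cases.

- If $h<\ell_e\le w$, then $-d_e\Delta_e(\eta u)\le\eta(S)\{-D_e/2+Cu(T)^2/w^2\}$. By (4.15), the sum of the second terms is $\preceq nmA$.
- If $\ell_e>w$ and both endpoints lie in $\mathcal T_2$, then $|d_e|\preceq m/\ell_e^2$. Summing (4.15) over dyadic lengths gives $\sum|d_e\Delta_e(\eta u)|\preceq nmA$.
- If one endpoint lies in $\mathcal T_1$ and the other outside $\mathcal T_2$, then $\ell_e$ and $x_e$ are bounded below, so $|d_e|\le CD_e^{1/2}$. By Cauchy–Schwarz, (4.2) and (4.15), these intervals contribute $\preceq(\sqrt n\cdot nwmA)^{1/2}\le\sqrt n\,w+nmA$.

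Substitution in (4.16) gives

$$\int\eta|F|+\sum_{\rm short}\eta(S)\ell_e/x_e+\sum_{h<\ell_e\le w}\eta(S)D_e\preceq nwB. \tag{4.17}$$

*Step 3: the local size of $R$.* Let $I=[t_0-w,t_0+w]$. We claim that $\int_I|R|\preceq nwB$.

In (4.9), inequality (4.17) handles $F$, the short intervals, and the $\rho_e$ with $\ell_e\le w$.

For $\ell_e>w$ and both endpoints in $\mathcal T_2$, we have $|\rho_e|\preceq m(|u(S)|+|u(T)|)/\ell_e^3$. By (4.15), those intervals that contain a given $t\in I$ and have length between $l/2$ and $l$ contribute $\preceq nmA/l$. Summing over dyadic $l$ gives $\preceq nB$. The remaining intervals containing $t$ have lengths bounded below, and they contribute $\preceq\sqrt n$ by (4.2).

Every subinterval of $\mathcal T_2$ of length $w$ has $|du|$-mass $\preceq w$. Together with the bound $|Z(r)(t)|\preceq\sqrt n/(h+|t-r|)$ from Lemma A.1, this shows that the last two terms of (4.9) have integrals $\preceq\sqrt n\,w$ over $I$. Finally, $|N\log\hat\theta|\preceq\sqrt n$. The claim follows, and it holds on every compact subinterval.

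*Step 4: inversion.* Take $\chi$ supported in the interior of $\mathcal T_1$, and put $f=\mathcal H(\chi u)$. By Step 3 and $|J|\preceq\sqrt n$, the first term on the right of (4.12) has averages $\preceq B$ over all windows of length $w$.

For the second term and $t\in\mathcal T_1$, split $\kappa(t,\cdot)$ with a smooth cutoff that equals one on $\mathcal T_2$ and has compact support in $(a,b)$. The inner part has window averages $\preceq h$, by the logarithmic bound on $\kappa$ and the $L^1$ bound of Theorem 2. The outer part is $\preceq h$ by Lemma 2. For $t\notin\mathcal T_1$, Lemma 2 gives $|f(t)|\preceq h/(1+|t|)$.

Now $u=-\pi^{-2}\mathcal Hf$ on $\mathcal T$, and $\|f\|_2=O_P(1)$. Apply (4.11) to the restriction of $f$ to $[t_0-2w,t_0+2w]$. The transform of the rest of $f$ is $\preceq B$ on $I$, by summation over dyadic distances. Hence $\int_I|u|\preceq wB$, as required. □

The variance can be estimated without estimating $\lambda_0$. Let $b_n=n^{-1/8}$, and define

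$$\hat\sigma^2(t)=\frac{nb_n^2}{\pi^2\,\#\{e:\ |\hat\Lambda(S)-\hat\Lambda(t)|\le b_n,\ x_e\le b_n\}} .$$

By Theorem 3 and monotonicity, the count lies between the corresponding counts for $\Lambda_0$ with thresholds $b_n(1\pm o(1))$. By (A.1), these equal $2nb_n^2\gamma(t)(1+o_P(1))$, uniformly on $\mathcal T$. So $\hat\sigma$ is uniformly consistent. By (4.8), the intervals

$$\hat\Lambda(t)\pm\Phi^{-1}(1-\alpha/2)\,\hat\sigma(t)\,(\log n/n)^{1/2}$$

cover $\Lambda_0(t)$ on a fraction of $\mathcal T$ that tends to $1-\alpha$ in probability.

4.4. *A lower bound.*

THEOREM 4. *Fix $t\in(a,b)$, an integer $k\ge1$ and $\varepsilon>0$. Let $\mathcal L$ be the set of shape functions with $\|\Lambda-\Lambda_0\|_{C^k[a,b]}\le\varepsilon$. Let $\varrho\ge0$ be bounded, continuous, even, and nondecreasing on $[0,\infty)$. Then, even if $\theta_0$ is known, all estimators $\tilde\Lambda_n$ satisfy*

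$$\liminf_n\sup_{\Lambda\in\mathcal L}E_\Lambda\,\varrho\Big(\Big(\frac n{\log n}\Big)^{1/2}\frac{\tilde\Lambda_n(t)-\Lambda(t)}{\sigma(t)}\Big)\ge\int\varrho(x/\sqrt k)\,d\Phi(x).$$

PROOF. We use the original time scale. Put $\gamma=g(t,t)/\lambda_0(t)^2$, $w=n^{-1/(2k)}$, and

$$\varphi(r)=\frac12\log\frac{(r-t)^2+1}{(r-t)^2+w^2}.$$

Its Fourier transform is $\pi(e^{-w|\omega|}-e^{-|\omega|})/|\omega|$. Plancherel's formula gives

$$\iint_{s<r}\frac{(\varphi(r)-\varphi(s))^2}{(r-s)^2}\,ds\,dr=\pi^2\log\frac{(1+w)^2}{4w}.$$

Restrict $\varphi$ to $[a,b]$ and set $\varphi(0)=0$. Expanding the kernel at $(t,t)$, as in the variance calculation above, gives

$$i_n:=\langle\varphi,\varphi\rangle=\pi^2\gamma\log(1/w)+O(1).$$

For fixed $z$, put $v=z\varphi/(ni_n)^{1/2}$. Then $\|v\|_{C^k}=O(\log^{-1/2}n)$, so $\Lambda_0+v$ eventually belongs to $\mathcal L$. Also $\Delta_ev/\ell_e\to0$ uniformly in $e$. The loglikelihood ratio is therefore

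$$\sum_e\xi_e\Delta_ev-\tfrac12(1+o(1))\sum_e\psi'(\ell_e)(\Delta_ev)^2 .$$

The second sum has mean $z^2$ and uniformly small terms, so it tends to $z^2$ in probability. The first sum satisfies Lindeberg's condition by (2.4). The family is thus locally asymptotically normal with unit information. Since

$$v(t)\sim z\,\sigma(t)\{\log n/(kn)\}^{1/2},$$

the local asymptotic minimax theorem ([6], Section 3.11) gives the result. □

No finite amount of smoothness therefore improves the rate. For $k=1$, the variance in the bound is the one in Theorem 2.

**5. Discussion.** With random, nonseparated inspections, the NPML estimator of the shape function converges at a nearly parametric rate, without any tuning parameter. Its advantage over pseudo-likelihood, observed numerically in [11], is in this setting a difference in rate.

Two questions remain open. The first is normality at each fixed time, since (4.13) controls the remainder only in measure. The second is the limit law of $\hat\theta$, which we have bounded only by $n^{-1/2}(\log\log n)^3$.

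The approach to normality that we prove is logarithmically slow. The argument also uses the exact observation of small increments, so it does not cover measurement error.

## APPENDIX

PROOF OF PROPOSITION 1. With probability tending to one, there are initial intervals $e\subset e'$ with $Y_e>Y_{e'}$. Put $x=\sum_e\Delta_e\Lambda$. For fixed $\Lambda$, the optimal rate parameter is $x/\sum_eY_e$. Stirling's lower bound for $\Gamma$ shows that the profile loglikelihood is at most

$$-x\,\mathrm{KL}+\tfrac12\sum_e\log\Delta_e\Lambda ,$$

where KL is the Kullback–Leibler divergence of the normalized vector $(\Delta_e\Lambda)$ from the normalized vector $(Y_e)$.

Since $\Delta_e\Lambda\le\Delta_{e'}\Lambda$, Pinsker's inequality bounds KL away from zero, uniformly in $\Lambda$. The profile loglikelihood thus tends to $-\infty$ as $x\to\infty$, or as any increment tends to zero. A maximizer exists.

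Each term of (2.1) is strictly concave in $(\Delta_e\Lambda,\theta)$, because $y\psi'(y)>1$ for all $y>0$. The increments determine $\Lambda$ at all inspection times, so the maximizer is unique. □

PROOF OF PROPOSITION 2. Differentiation in $\theta$ gives the first formula. The derivative with respect to the jump at an inspection time $t$ is $F(t)$. It is nonpositive, and it is zero when the jump is positive. At any other $t$, $F(t)$ equals its value at the next inspection time, or zero if there is none. □

Let $\|\cdot\|_{\exp}$ be the Orlicz norm for $e^x-1$. Suppose that the variables $X_e$ depend only on $(e,Y_e)$, and that their conditional moments satisfy $E|X_e|^k\le k!\,\beta(e)^k$. Bernstein's inequality, applied separately for each rank $j\le K_0$ of an interval within its unit, gives

$$\Big\|\sum_eX_e-E\sum_eX_e\Big\|_{\exp}\le C\Big\{\Big(n\int\beta^2d\mu\Big)^{1/2}+\sup\beta\Big\}. \tag{A.1}$$

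Taking a maximum of $k$ variables multiplies a bound on this norm by at most $C\log(1+k)$. For both facts, see [6], Section 2.2.

LEMMA A.1. *Let $\mathcal X$ be $J$, with the absolute value as norm, or $Z$, with the $L^1$ norm. Then $\mathcal X$ is constant on $(0,a]$, $\mathcal X(b)=0$ almost surely, and*

$$\|\mathcal X(a)\|=O_P(\sqrt n),\qquad\sup_r\|\mathcal X(r)\|=O_P(\sqrt n\log^2n).$$

*The oscillation $W_c$ of $\mathcal X$ on the closure of $I_c$ satisfies $\|W_c\|_{\exp}\le C\sqrt nL^2$. Moreover,*

$$\sup_{r,t}\,(h+|t-r|)\,|Z(r)(t)|=O_P(\sqrt n\log n).$$

PROOF. Only initial intervals meet $(0,a]$, and almost surely no interval contains $b$. This gives the first three assertions.

Let $r,r'$ lie in one closed block. The noninitial intervals that contain exactly one of these points and have length in $dl$ have $\mu$-measure at most $C\min(l,H)\,dl$. The initial ones have total measure $O(H)$. By (2.4) and (A.1),

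$$\|J(r)-J(r')\|_{\exp}\le C(nL)^{1/2}.$$

An interval contributing to $Z(r)(t)-Z(r')(t)$ has length at least $d=\max\{h,\min(|t-r|,|t-r'|)\}$. Hence

$$\|Z(r)(t)-Z(r')(t)\|_{\exp}\le C\sqrt n\,d^{-1}\min(1,H/d)^{1/2}.$$

The integral of this bound over $t$ is at most $C\sqrt nL$.

Divide the block into $O(\log^{13}n)$ cells of length at most $h/\log n$. On a cell, the oscillation of $\mathcal X$ is bounded by a sum over the long intervals with an endpoint in that cell, plus the expectation of that sum. The summands are $|\xi_e|$ for $J$ and $\ell_e\psi'(\ell_e)$ for $Z$. The expectation is $O\{n(h/\log n)\log(1/h)\}=O(\sqrt n)$. By (A.1), the Orlicz norm is also $O(\sqrt n)$. Taking maxima over cells and their endpoints costs a factor $CL$, which proves the bound on $W_c$.

The same calculation, with $l$ in place of $\min(l,H)$, gives

$$\|J(r)\|_{\exp}\le C(n\log n)^{1/2},\qquad\|Z(r)(t)\|_{\exp}\le C\sqrt n/(h+|t-r|).$$

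A maximum over the $z_c$ and the $W_c$ now bounds $\sup_r\|\mathcal X(r)\|$.

For the last assertion, the uncentered sum defining $Z(r)(t)$ is monotone in each of $\min(r,t)$ and $\max(r,t)$. It is therefore enough to take a maximum over a grid of mesh $n^{-2}$. □

The next proof bounds a nonlocal operator from below at a maximum of the gradient. This idea is due to Constantin and Vicol [2].

LEMMA A.2. *Let $f$ be Lipschitz on $[a,b]$. There is a unique Lipschitz $\varphi_f$ on $[0,b]$, linear on $[0,a]$ and zero at the origin, such that*

$$\langle v,\varphi_f\rangle=\int_a^bfv$$

*for all $v$ of bounded variation with $v(0)=0$. It depends linearly on $f$. Moreover, for $0<\delta\le1$,*

$$\langle\varphi_f,\varphi_f\rangle\le C\|f\|_2^2,\qquad\|\varphi_f'\|_\infty\le C(\delta\|f'\|_\infty+\delta^{-1}\|f\|_\infty).$$

PROOF. By approximation, we may assume $f\in C^1$. Extend $g$ symmetrically to $[a,b]^2$. For small $\tau>0$, put

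$$\Psi(l)=\psi'(l+\tau),\qquad k(t,s)=g(t,s)\Psi(|t-s|),\qquad V=g_0\psi' .$$

Consider the equation

$$V(t)\varphi(t)+\int_a^bk(t,s)\{\varphi(t)-\varphi(s)\}\,ds=f(t),\qquad a\le t\le b. \tag{A.2}$$

The kernel is bounded below on a fixed strip around the diagonal. Also $V\ge0$ and $\int V>0$. The associated quadratic form therefore dominates $c\|\varphi\|_2^2$, uniformly in $\tau$, including $\tau=0$.

For $\tau>0$ there is thus a unique $L^2$ solution, with $\|\varphi\|_2\le C\|f\|_2$. Solving (A.2) for $\varphi(t)$ shows that $\varphi\in C^1$. Evaluating (A.2) at a positive maximum or a negative minimum gives

$$\|\varphi\|_\infty\le C(\|f\|_\infty+\|\varphi\|_2)\le C\|f\|_\infty .$$

Let $\dot g=(\partial_t+\partial_s)g$. Differentiating (A.2) and integrating by parts in $s$ gives

$$\begin{aligned}f'(t)-V'(t)\varphi(t)={}&V(t)\varphi'(t)+\int k(t,s)\{\varphi'(t)-\varphi'(s)\}\,ds\\&+k(t,b)\{\varphi(b)-\varphi(t)\}+k(t,a)\{\varphi(t)-\varphi(a)\}\\&+\int\dot g(t,s)\Psi(|t-s|)\{\varphi(t)-\varphi(s)\}\,ds .\end{aligned}$$

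Put $P=\sup_{[a,b]}|\varphi'|$. We have $\dot g(t,s)=\{\gamma'(t)/\gamma(t)\}g(t,s)+O(|t-s|)$. So (A.2) itself shows that the last integral is $O(\|f\|_\infty+P)$.

After changing signs if necessary, choose $t$ with $\varphi'(t)=P$. Put $\omega=P-\varphi'\in[0,2P]$, $d_+=b-t$ and $d_-=t-a$. Then

$$\varphi(b)-\varphi(t)=Pd_+-\int_t^b\omega\ \ge\ -\int_t^b\omega ,$$

and similarly at $a$. Replacing $g(t,b)$ by $g(t,s)$ inside this boundary term costs at most $Cd_+^2\Psi(d_+)P\le CP$, and the same holds at $a$. Consequently,

$$\sum_\pm\int_0^{d_\pm}g(t,t\pm l)\{\Psi(l)-\Psi(d_\pm)\}\,\omega(t\pm l)\,dl\le\|f'\|_\infty+C\|f\|_\infty+CP .$$

All integrands on the left are nonnegative, and one of $d_\pm$ is at least $(b-a)/2$. On that side, keep only $\delta\le l\le2\delta$, where $\tau\le\delta\le\delta_0$ and $\delta_0$ is a small constant. There the weight of $\omega$ is at least $c\delta^{-2}$, and the integral of $\omega$ is at least $P\delta-2\|\varphi\|_\infty$. Thus

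$$cP/\delta\le\|f'\|_\infty+C\delta^{-2}\|f\|_\infty+CP .$$

For small $\delta_0$, the last term can be absorbed. This gives the derivative bound for $\delta\le\delta_0$, and hence for $\delta\le1$ with another constant.

Now let $\tau\to0$. The Arzelà–Ascoli theorem gives a Lipschitz limit, which we extend linearly to $[0,a]$. We may pass to the limit in the weak form of (A.2), because $|\Delta_ev|/\ell_e$ is $\mu$-integrable when $v$ has bounded variation. Coercivity gives uniqueness, linearity and the bound on $\langle\varphi_f,\varphi_f\rangle$. □
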